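\documentclass[]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\def\C{\mathbb C}
\def\G{\Gamma}
\def\g{\gamma}
\newcommand{\vv}{{\bf v}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}

\title[A short construction of asymptotic stable manifolds]
{A short construction of the stable manifolds asymptotic to a formal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
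\begin{abstract}
Let $\G$ be a formal invariant curve of a germ of biholomorphism $F$ of $(\C^n,0)$ such that $F|_\G$ is hyperbolic attracting, or rationally neutral and not periodic. L\'opez-Hernanz, Rib\'on, Sanz S\'anchez and Vivas proved that there are orbits asymptotic to $\G$, and that these are the orbits that enter a certain finite family of stable manifolds. We give a short proof of their theorem. It uses neither infinitesimal generators nor Turrittin's theorem nor the reduction to Ramis-Sibuya form.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In this paper we give a short proof of the theorem of L\'opez-Hernanz, Rib\'on, Sanz S\'anchez and Vivas \cite{LRSV} on the orbits of a germ $F\in\Diff(\C^n,0)$ that have flat contact with a formal invariant curve. We begin with the terms that appear in the statement.

Let $V$ be an open neighborhood of $0$ on which $F$ is defined. A \emph{stable manifold} of $F$ in $V$ is a locally closed complex submanifold $S\subset V$ such that $F(S)\subset S$ and all orbits in $S$ tend to $0$. It need not contain $0$. A \emph{formal curve} is a prime ideal $\G$ of $\C[[x_1,\dots,x_n]]$ with one-dimensional quotient, and it is \emph{invariant} if $\G\circ F=\G$. Then $F$ induces a formal diffeomorphism $F|_\G$ in one variable. A non-trivial orbit is \emph{asymptotic} to $\G$ if it tends to $0$ and its lifts by successive blow-ups tend to the infinitely near points of $\G$.

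\begin{Theorem}[{\cite[Theorem 1]{LRSV}}]\label{th:main}
Let $\G$ be a formal invariant curve of $F\in\Diff(\C^n,0)$, and suppose that $\lambda=(F|_\G)'(0)$ is a root of unity or that $|\lambda|<1$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $\G$ lies in the fixed point set of a non-trivial iterate of $F$;
\item $F|_\G$ is not periodic, and some orbit of $F$ is asymptotic to $\G$.
\end{enumerate}
In case (ii), every sufficiently small open neighborhood $V$ of $0$ contains pairwise disjoint stable manifolds $S_1,\dots,S_r$ of $F$, with $r\ge1$, each of pure positive dimension and with finitely many connected components, such that all orbits in $S_1\cup\dots\cup S_r$ are asymptotic to $\G$ and all orbits asymptotic to $\G$ eventually lie in $S_1\cup\dots\cup S_r$.
\end{Theorem}

We obtain the family in the following form.

\begin{Proposition}\label{pr:precise}
In the setting of Theorem~\ref{th:main}, suppose that $F|_\G$ is not periodic.
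\begin{enumerate}[(a)]
\item If $|\lambda|<1$, then $\G$ is analytic, and one can take $r=1$ and $S_1$ a representative of $\G$ with the origin removed.
\item If $\lambda$ is a root of unity of order $\nu$ and $(F|_\G)^\nu-\id$ vanishes to order exactly $q+1$, then one can take $r=q/\nu$, and each $S_i$ with $\nu$ connected components, all biholomorphic to a polydisc.
\end{enumerate}
\end{Proposition}

For germs tangent to the identity, stable curves along non-degenerate characteristic directions were found by \'Ecalle \cite{Eca} and Hakim \cite{Hak}. Stable curves asymptotic to a prescribed formal curve were constructed, under an additional hypothesis, by L\'opez-Hernanz and Sanz S\'anchez \cite{LS}. The case $n=2$ of Theorem~\ref{th:main} is due to L\'opez-Hernanz, Raissy, Rib\'on and Sanz S\'anchez \cite{LRRS}; see also the survey \cite{Lop}.

The difficult case is that of a root of unity. In \cite{LRSV}, an iterate of $F$ is first embedded in a formal flow that preserves $\G$, using pro-algebraic groups and a result of Binyamini \cite{Bin}. The generator is then brought to Ramis-Sibuya form by blow-ups with smooth centers and ramifications, using Turrittin's theorem \cite{Tur1}, and the reduction is transferred to the map. Finally, the manifolds are obtained from Schauder's fixed point theorem.

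\strut

Our proof is organized as follows. Sections~\ref{sec:blow-ups} and~\ref{sec:hyperbolic} contain the reduction to a non-singular curve and the case $|\lambda|<1$. These steps are already short in \cite{LRRS,LRSV}, and we follow those papers.

In Section~\ref{sec:reduction} we work directly with the linear action of $F^\nu$ on the directions normal to $\G$. We find coordinates, defined only over a sector, in which $F^\nu$ is
\[
(w,z)\longmapsto\bigl(w+1+O(1/w),\ D(w)z+O(\|z\|/w)+\text{flat terms}\bigr),\qquad w\to\infty,
\]
with $D$ diagonal. Poles and fractional powers are harmless on a sector, so no further blow-up or ramification is needed. The terms of size $1/w$ need no normalization, because rescaling $z$ by a high power of $w$ produces a scalar term that dominates them. The algebra required is Lemma~\ref{lem:formal}, a weak form of the formal reduction of linear difference systems \cite{Tur2,Pra,CF}. We prove it in full with the classical tools of that theory: a cyclic vector, a shearing and a splitting.

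In Section~\ref{sec:stable} we define the stable manifold as the set of points that never leave a thin tube around $\G$. This set is invariant and captures the asymptotic orbits by its very definition. To see that it is a graph we use Perron's operator on a space of sequences, in the spirit of Irwin \cite{Irw}; similar sums appear in \cite{Hak,LRSV}. As in the Earle-Hamilton theorem \cite{EH}, the Schwarz lemma makes this operator a contraction without any estimate on derivatives. The division into node and saddle variables, the use of thin petals, and the idea of raising the order of contact by a uniqueness argument come from \cite{LS,LRRS,LRSV}.

Apart from elementary algebra and function theory, we use the desingularization of a formal curve, the Borel-Ritt theorem and, for $|\lambda|<1$ only, the stable manifold theorem at a hyperbolic fixed point. We do not recover the results of \cite{LRSV} on infinitesimal generators and normal forms, which are of independent interest.

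\section{Formal curves, blow-ups and asymptotic orbits}\label{sec:blow-ups}

Throughout, $\|\cdot\|$ is the maximum norm or the associated operator norm, $\Delta^k$ is the open unit polydisc of $\C^k$, and $V$ is any open neighborhood of $0$ on which $F$ is defined and injective.

Let $\g(t)\in(t\C[[t]])^n$ be an irreducible parametrization of $\G$. The restriction $F|_\G$ is defined, up to formal conjugacy, by $F\circ\g=\g\circ F|_\G$. If $(F|_\G)^k=\id$ for some $k\ge1$, then $F^k\circ\g=\g$, which is case (i) of Theorem~\ref{th:main}. \emph{From now on $F|_\G$ is not periodic.} It remains to construct $S_1,\dots,S_r$, since their existence implies (ii).

Let $o_0=0,o_1,o_2,\dots$ be the infinitely near points of $\G$, and let $\pi_k$ be the composition of the blow-ups at $o_0,\dots,o_{k-1}$. We call a sequence $p_j\neq 0$ \emph{asymptotic} to $\G$ if $\pi_k^{-1}(p_j)\to o_k$ for every $k$. The tangent line of an invariant curve is invariant under the differential. By induction, $F$ therefore lifts to a germ of biholomorphism $F_k$ fixing $o_k$. It preserves the strict transform $\G_k$ of $\G$, and $F_k|_{\G_k}=F|_\G$. In particular, $F$ sends asymptotic sequences to asymptotic sequences.

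Suppose that $\G$ is non-singular, given by $y=\hat h(x)$ in coordinates $(x,y)\in\C\times\C^{n-1}$. Then $(x,(y-J_k\hat h(x))/x^k)$ is a chart centered at $o_k$, where $J_k$ denotes the $k$-jet. Hence a sequence of non-zero points $(x_j,y_j)\to0$ is asymptotic to $\G$ if and only if
\begin{equation}\label{eq:asymptotic}
y_j-J_k\hat h(x_j)=O(x_j^{k+1})\quad\text{for every }k.
\end{equation}

In general, $\G_k$ is non-singular for some $k$, and it suffices to treat $(F_k,\G_k)$ in a small neighborhood of $o_k$ contained in $\pi_k^{-1}(V)$. Indeed, the exceptional divisor $\pi_k^{-1}(0)$ is invariant, and its equation restricts to a non-zero series on $\G_k$. By \eqref{eq:asymptotic}, it meets no orbit asymptotic to $\G_k$. So the manifolds found for $(F_k,\G_k)$ lie in the open set where $\pi_k$ is biholomorphic, and their images have the required properties for $(F,\G)$. \emph{We assume from now on that $\G$ is non-singular and tangent to the $x$-axis.}

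\section{Hyperbolic attracting case}\label{sec:hyperbolic}

We recall the stable manifold theorem (see \cite[Section 7]{IY}). If no eigenvalue of $D_0F$ has modulus one, then there is an invariant germ of complex submanifold $W$, tangent to the stable subspace of $D_0F$, in which every orbit tending to $0$ eventually lies.

\begin{proof}[Proof of Theorem~\ref{th:main} and Proposition~\ref{pr:precise} for $|\lambda|<1$]
Passing to the chart $(x,y/x)$ changes the differential from
$\left(\begin{smallmatrix}\lambda&*\\0&L\end{smallmatrix}\right)$ to
$\left(\begin{smallmatrix}\lambda&0\\ *&L/\lambda\end{smallmatrix}\right)$.
After finitely many blow-ups we may thus assume that all eigenvalues of $L$ have modulus greater than one. Then $W$ is a curve tangent to $\G$, and we choose coordinates with $W=\{y=0\}$. If $\hat h=cx^k+\cdots$ with $c\ne0$, the invariance of $\G$ gives $Lc=\lambda^kc$, which is impossible. Hence $\G=W$, and $S_1=\{0<|x|<\varepsilon,\ y=0\}$ has the required properties for small $\varepsilon$.
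\end{proof}

\section{Reduction to almost diagonal form}\label{sec:reduction}

In the rest of the paper $\lambda$ is a root of unity of order $\nu$. We write $G=F^\nu=(f,g)$ in the coordinates $(x,y)$, and $\theta(x)=f(x,\hat h(x))$ for the restriction $G|_\G$. The invariance of $\G$ reads $g(x,\hat h(x))=\hat h(\theta(x))$.

\subsection{Attracting directions}
We have $\theta(x)=x+cx^{q+1}+\cdots$ with $c\neq0$ and $q\ge1$. A linear change of $x$ makes $c=-1/q$. Successive changes $x\mapsto x+c_kx^k$, for $k=2,\dots,q$, then remove the terms of degree $q+k$. So we may assume that
\begin{equation}\label{eq:theta}
\theta(x)=x-\tfrac1q\,x^{q+1}+O(x^{2q+1}).
\end{equation}
Since $F|_\G$ commutes with $\theta$, comparing the terms of degree $q+1$ gives $\lambda^q=1$.

\begin{lemma}\label{lem:direction}
Let $(x_j,y_j)$ be an orbit of $G$ asymptotic to $\G$. Then $x_j^{-q}=j+O(\log j)$, and $x_j/|x_j|$ tends to a $q$-th root of unity, which we call the \emph{direction} of the orbit.
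\end{lemma}
\begin{proof}
By \eqref{eq:asymptotic} and \eqref{eq:theta}, the sequence $w_j=x_j^{-q}\to\infty$ satisfies $w_{j+1}=w_j+1+O(1/w_j)$. This gives first $w_j/j\to1$ and then $w_j=j+O(\log j)$. The limit points of $x_j/|x_j|$ are thus $q$-th roots of unity. There is only one, because $x_{j+1}/x_j\to1$.
\end{proof}

\subsection{Reduction of a formal linear system}
Let $\cK=\bigcup_{\ell\ge1}\C((x^{1/\ell}))$ be the field of formal Puiseux series. Put $\cO_\ell=\C[[x^{1/\ell}]]$ and $\cO=\bigcup_\ell\cO_\ell$. In this subsection $O(x^q)$ denotes a series, or a matrix of series, of order at least $q$. We write $a^\theta=a\circ\theta$, where $(x^\alpha)^\theta=x^\alpha(\theta/x)^\alpha$ is given by the binomial series. By \eqref{eq:theta},
\begin{equation}\label{eq:twist}
a^\theta=a\,(1+O(x^q))\quad\text{for all }a\in\cK.
\end{equation}

\begin{lemma}\label{lem:formal}
For every $m\times m$ matrix $A$ over $\cO$ there are $P\in\mathrm{GL}_m(\cK)$ and a diagonal matrix $D$ over $\cO$ such that $P^\theta AP^{-1}=D+O(x^q)$.
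\end{lemma}
\begin{proof}
Define $Te=e^\theta A$ for row vectors $e\in\cK^m$. The map $T$ is additive, satisfies $T(ce)=c^\theta\,Te$, and preserves $\cO^m$. Its matrix in the basis formed by the rows of $P$ is $P^\theta AP^{-1}$. We find a suitable basis by induction on $m$.

\emph{Case 1: $T$ preserves a proper non-zero $\cK$-subspace.} By Gaussian elimination with pivots of least order, this subspace is spanned by the first vectors of a basis of $\cO^m$. In that basis $T$ has a matrix
$\left(\begin{smallmatrix}A_1&0\\ *&A_2\end{smallmatrix}\right)$
over $\cO$. By induction, a block diagonal change of basis puts $A_1$ and $A_2$ in the required form. Now multiply the second group of basis vectors by $x^N$. This multiplies $A_2$ by $(\theta/x)^N=1+O(x^q)$ and the block $*$ by $\theta^N$. The latter becomes $O(x^q)$ for large $N$.

\emph{Case 2: there is no such subspace.} Choose $\ell$ such that $A$ has entries in $\cO_\ell$, and let $e=(1,0,\dots,0)$. The module $\cL=\sum_{i\ge0}\cO_\ell\,T^ie\subset\cO_\ell^m$ is free. It has rank $m$, since it spans an invariant subspace. On $\cL/x^{1/\ell}\cL\simeq\C^m$, the map $T$ induces a $\C$-linear map for which $e$ is a cyclic vector. By Nakayama's lemma, $e,Te,\dots,T^{m-1}e$ is a basis of $\cL$. So $T^me=\sum_{i<m}b_iT^ie$ with $b_i\in\cO_\ell$.

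Put $a=b_{m-1}/m$, $e_0=e$ and $e_{i+1}=Te_i-ae_i$. By \eqref{eq:twist} and induction on $i$,
\[
e_i=T^ie-\bigl(ia+O(x^q)\bigr)T^{i-1}e+\cdots,
\]
where the dots involve lower powers of $T$ and all coefficients lie in $\cO_\ell$. Hence $e_0,\dots,e_{m-1}$ is also a basis of $\cL$, and
\[
e_m=\sum_{i<m}c_ie_i,\qquad c_i\in\cO_\ell,\qquad c_{m-1}=O(x^q).
\]
Let $\rho\ge0$ be the least of $q$ and the numbers $\ord(c_i)/(m-i)$, and put $\tilde e_i=x^{-i\rho}e_i$. Then
\[
T\tilde e_i=(1+O(x^q))\,(a\tilde e_i+x^\rho\tilde e_{i+1}),\qquad
\tilde e_m=\sum_{i<m}x^{-(m-i)\rho}c_i\,\tilde e_i .
\]
So the matrix of $T$ in the basis $\tilde e_0,\dots,\tilde e_{m-1}$ is $aI+x^\rho B$, with $B$ over $\cO$. If $\rho=q$ we are done.

Suppose that $\rho<q$. Then $B(0)$ is the companion matrix whose last row consists of the constant terms of the series $x^{-(m-i)\rho}c_i$. This row is non-zero and its last entry is zero. Thus $B(0)$ has trace zero and is not nilpotent, so it has at least two distinct eigenvalues. After a constant change of basis,
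$B=\left(\begin{smallmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{smallmatrix}\right)$,
where $B(0)$ is block diagonal and $B_{11}(0)$, $B_{22}(0)$ have no common eigenvalue. The row space of a matrix $(I\ \ X)$ is invariant under $T$ if
\[
B_{11}X-X^\theta B_{22}=B_{12}-X^\theta B_{21}X+ax^{-\rho}(X^\theta-X).
\]
Replace $\ell$ by a multiple such that $\ell\rho$ is an integer, and look for a solution $X=\sum_{k\ge1}X_kx^{k/\ell}$. By \eqref{eq:twist} and $\rho<q$, the coefficient of $x^{k/\ell}$ in the equation prescribes $B_{11}(0)X_k-X_kB_{22}(0)$ in terms of $X_1,\dots,X_{k-1}$. This can be solved for $X_k$, because the two spectra are disjoint. We obtain a proper non-zero invariant subspace, a contradiction.
\end{proof}

\subsection{Reduction of the biholomorphism on a sector}
Let $\Sigma$ be the sector $\{0<|x|<\varepsilon_0,\ |\arg x|<\pi/(2q)\}$, with $\varepsilon_0$ small. Powers of $x\in\Sigma$ and of $w=x^{-q}$ are principal values. The Borel-Ritt theorem states that any formal power series is the asymptotic expansion of a holomorphic function on any given sector. Such an expansion can be differentiated on smaller sectors \cite[Sections 8 and 9]{Was}. We can therefore fix a holomorphic map $h:\Sigma\to\C^{n-1}$ such that $h$ and $h'$ have expansions $\hat h$ and $\hat h'$. We write $O(w^{-\infty})$ for a quantity that is $O(w^{-N})$ for every $N$.

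\begin{proposition}\label{pro:form}
There are holomorphic coordinates
\[
w=x^{-q},\qquad z=P(x)\,(y-h(x))
\]
on $\Sigma\times\C^{n-1}$, with $P$ and $P^{-1}$ bounded by a power of $1/|x|$, in which $(w^+,z^+)=G(w,z)$ satisfies
\begin{equation}\label{eq:form}
w^+=w+1+O(1/w),\qquad \|z^+-D(w)z\|\le C\,\frac{\|z\|}{|w|}+O(w^{-\infty})
\end{equation}
uniformly as $w\to\infty$ in a region $|\arg w|\le\pi/4$, $\|z\|\le|w|^{-M_0}$. Here $C,M_0>0$ are constants, and $D$ is a diagonal matrix of polynomials in $w^{-\delta}$, where $1/\delta\ge2$ is an integer. Moreover, $y=O(x^2)$ in this region.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:formal} to the matrix
\[
A(x)=\partial_yg(x,\hat h(x))-\hat h'(\theta(x))\,\partial_yf(x,\hat h(x)).
\]
The conclusion persists if $P$ and $D$ are truncated at a high order. So we may assume that their entries are finite sums of rational powers of $x$. They then define holomorphic matrices on $\Sigma$ of the stated kind, if $\varepsilon_0$ is small.

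Put $\eta=y-h(x)$. If $x$ is small, $|\arg x|\le\pi/(4q)$ and $\|\eta\|\le|x|^2$, then $y=O(x^2)$ and $f(x,y)=x+O(x^2)\in\Sigma$. On this set,
\[
z^+=\Psi(x,\eta):=P(f)\,(g-h(f))
\]
is holomorphic in $\eta$ and bounded by a power of $1/|x|$. By Cauchy's estimates there is $N$ such that
\[
\Psi(x,\eta)=\Psi(x,0)+\partial_\eta\Psi(x,0)\,\eta+O(|x|^{-N}\|\eta\|^2).
\]
Along $\eta=0$, the asymptotic expansion of $g-h(f)$ is zero, since $\G$ is invariant. Hence $\Psi(x,0)=O(w^{-\infty})$, and $\partial_\eta\Psi(x,0)P(x)^{-1}$ has the expansion $P^\theta AP^{-1}=D+O(x^q)$.

Now substitute $\eta=P^{-1}z$. Choose $M_0$ so large that, for small $x$, the condition $\|z\|\le|w|^{-M_0}$ implies
\[
\|\eta\|\le|x|^{2q+1}\quad\text{and}\quad |x|^{-N}\|\eta\|^2\le|x|^q\|z\|.
\]
The second inequality gives the estimate for $z^+$. The first gives $f(x,y)=x-x^{q+1}/q+O(x^{2q+1})$, which is the estimate for $w^+$.
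\end{proof}

\section{Existence of stable manifolds}\label{sec:stable}

We construct one stable manifold of $G$ for each direction. At the end of the section we assemble them into stable manifolds of $F$.

\begin{theorem}\label{th:direction}
Let $\xi^q=1$ and let $\varepsilon>0$ be small. There is a stable manifold
\[
\cS_\xi\subset\{0<|x|<\varepsilon,\ |\arg(x/\xi)|<\varepsilon,\ \|y\|<\varepsilon|x|\}
\]
of $G$, biholomorphic to a polydisc of positive dimension, such that:
\begin{enumerate}[(i)]
\item every orbit of $G$ asymptotic to $\G$ with direction $\xi$ eventually lies in $\cS_\xi$;
\item every orbit of $G$ in $\cS_\xi$ is asymptotic to $\G$.
\end{enumerate}
\end{theorem}

Replacing $x$ by $x/\xi$ preserves \eqref{eq:theta}. So we assume that $\xi=1$ and use the coordinates of Proposition~\ref{pro:form}.

\subsection*{Choice of the domain}
Write $\tau=\Real w$. For large $R$, consider the convex domain
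\[
U_R=\{w\in\C:\ \tau>R,\ |\Imag w|<\tau^\delta\}.
\]
On it, $w/\tau\to1$ as $\tau\to\infty$. Let $d$ be a diagonal entry of $D$. Since $d'(w)=O(w^{-1-\delta})$, we have $d(w)=d(\tau)+O(1/\tau)$ on $U_R$.

The function $|d(\tau)|^2-1$ is a real polynomial in $\tau^{-\delta}$. We call the corresponding component of $z$ a \emph{node variable} if the dominant term of this function as $\tau\to\infty$ is a negative multiple of $\tau^{-\alpha}$ with $\alpha<1$. In that case $\alpha\le1-\delta$. Otherwise we call it a \emph{saddle variable}. After enlarging $C$, we find $c>0$ such that, on $U_R$ with $R$ large,
\begin{equation}\label{eq:types}
|d(w)|\le1-2c\,\tau^{\delta-1}\quad\text{(node)},\qquad
|d(w)|\ge1-C/\tau\quad\text{(saddle)}.
\end{equation}

Let $s-1$ be the number of node variables. Given a real number $M\ge\max(M_0,10C)$, split $w^Mz=(u,v)\in\C^{s-1}\times\C^{n-s}$ into its node and saddle components. In the coordinates $(w,u,v)$, the tube
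\[
\Omega(M,R)=\{w\in U_R,\ \|z\|<|w|^{-M}\}
\]
is the product $U_R\times\Delta^{s-1}\times\Delta^{n-s}$.

\begin{lemma}\label{lem:estimates}
There is $R(M)$ such that, for $R\ge R(M)$, the following hold on $\Omega(M,R)$:
\begin{enumerate}[(a)]
\item $w^+\in U_R$ and $\tau+\frac12\le\Real w^+\le\tau+2$;
\item $\|u^+\|\le(1-c\,\tau^{\delta-1})\|u\|+2C/\tau<1$;
\item $v^+=\Lambda(w)v+E(w,u,v)$, where $\Lambda$ and $E$ are holomorphic, $\Lambda$ is invertible, $\|\Lambda^{-1}\|\le(1+8C/\tau)^{-1}$ and $\|E\|\le2C/\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:form}, since $|\Imag w^+|<\tau^\delta+O(1/\tau)<(\tau+\frac12)^\delta$ for large $\tau$. We also have $(w^+/w)^M=1+M/w+O(w^{-2})$. So \eqref{eq:form} gives, for large $\tau$,
\[
\bigl\|(u^+,v^+)-(1+M/w)\,D(w)\,(u,v)\bigr\|\le C/\tau+O(\tau^{-2})\le2C/\tau.
\]
Now $|1+M/w|=1+M/\tau+o(1/\tau)$ and $M\ge10C$. By \eqref{eq:types}, for large $\tau$ the entries of $(1+M/w)D(w)$ have modulus at most $1-c\,\tau^{\delta-1}$ for the node variables and at least $1+8C/\tau$ for the saddle variables. This gives (c) and the first inequality in (b). The second holds as soon as $c\,\tau^\delta>2C$.
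\end{proof}

\subsection*{Existence of the stable manifold}
For $R\ge R(M)$, let $S(M,R)$ be the set of points whose whole forward orbit under $G$ lies in $\Omega(M,R)$. The next lemma shows that this set is a graph.

\begin{lemma}\label{lem:graph}
Let $B\subset\C^s$ be a domain, and let $\Phi:B\times\Delta^k\to B\times\C^k$ be given by
\[
\Phi(b,v)=\bigl(\phi(b,v),\ \Lambda(b)v+E(b,v)\bigr),
\]
with $\phi,\Lambda,E$ holomorphic and $\Lambda(b)$ invertible. Suppose that a function $\kappa:B\to(0,\infty)$ satisfies
\[
\|\Lambda(b)^{-1}\|\le\frac1{1+\kappa(b)},\qquad\|E(b,v)\|\le\frac{\kappa(b)}4,
\]
and that $\sum_j\kappa(b_j)=\infty$ whenever $b_{j+1}=\phi(b_j,v_j)$ with $v_j\in\Delta^k$ for all $j\ge 0$. Then the points whose forward orbit stays in $B\times\Delta^k$ form the graph of a holomorphic map $B\to\Delta^k$.
\end{lemma}
\begin{proof}
Fix $b_0\in B$. For a sequence $\vv=(v_j)_{j\ge0}$ in $\Delta^k$, define $b_{j+1}=\phi(b_j,v_j)$ and
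\[
(\cT\vv)_j=-\sum_{l\ge j}\Lambda(b_j)^{-1}\cdots\Lambda(b_l)^{-1}E(b_l,v_l).
\]
Put $\beta_l=\prod_{i=j}^l(1+\kappa(b_i))^{-1}$ and $\beta_{j-1}=1$. The term of index $l$ has norm at most $\kappa(b_l)\beta_l/4=(\beta_{l-1}-\beta_l)/4$. So the series converges, and its partial sums have norm at most $1/4$. By Montel's theorem, if $b_0$ and all the $v_j$ depend holomorphically on finitely many parameters, then so does $(\cT\vv)_j$.

The sequence $\cT\vv$ solves the recurrence $\tilde v_{j+1}=\Lambda(b_j)\tilde v_j+E(b_j,v_j)$. It is the only bounded solution, because $\beta_l\to0$. Hence the orbit of $(b_0,v_0)$ stays in $B\times\Delta^k$ if and only if $v_0$ is the initial term of a fixed point of $\cT$. Every fixed point lies in the closed ball $\|\vv\|_\infty\le1/4$, which $\cT$ maps into itself.

Take $\vv\ne\vv'$ in this ball and put $t=\|\vv'-\vv\|_\infty\le 1/2$. For each $j$, the map
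\[
\zeta\longmapsto\bigl(\cT(\vv+\zeta(\vv'-\vv)/t)-\cT\vv\bigr)_j
\]
is holomorphic for $|\zeta|<3/4$, is bounded by $1/2$, and vanishes at $0$. The Schwarz lemma at $\zeta=t$ gives $\|\cT\vv'-\cT\vv\|_\infty\le\frac23t$. So $\cT$ has exactly one fixed point. It is the limit of the iterates $\cT^i(0)$, uniformly in $b_0$. Its initial term is therefore holomorphic in $b_0$.
\end{proof}

By Lemma~\ref{lem:estimates}, this applies to $G$ with $B=U_R\times\Delta^{s-1}$, $b=(w,u)$ and $\kappa=8C/\tau$. The sum of the $\kappa(b_j)$ diverges because $\tau_j\le\tau_0+2j$. Thus $S(M,R)$ is the graph of a holomorphic map $v=\varphi(w,u)$ over $U_R\times\Delta^{s-1}$. It is a closed submanifold of the open set $\Omega(M,R)$, biholomorphic to $\Delta^s$.

The set $S(M,R)$ is invariant by definition. Its orbits tend to the origin, since $\tau_j\to\infty$ and $y=O(x^2)$. We fix $M$ and put $\cS_1=S(M,R)$, with $R$ so large that the inclusion in Theorem~\ref{th:direction} holds.

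\subsection*{Capture of the asymptotic orbits}
Consider an orbit of $G$ asymptotic to $\G$ with direction $1$. By Lemma~\ref{lem:direction}, $x_j\in\Sigma$ and $w_j=j+O(\log j)\in U_R$ for large $j$. By \eqref{eq:asymptotic} and the bound on $P$, we have $z_j=O(w_j^{-\infty})$. A tail of the orbit therefore lies in $\Omega(M,R)$, and hence in $S(M,R)$. This proves (i).

\subsection*{Asymptoticity of the orbits}
Put $M'=M+\delta/2$ and $R'=\max(R,R(M'))$. We claim that every orbit $p_j=(w_j,u_j,v_j)$ in $S(M,R)$ enters $S(M',R')$.

Let $t_j=|w_j|^{\delta/2}\|u_j\|$ and $\epsilon_j=\frac c2\tau_j^{\delta-1}$. By Lemma~\ref{lem:estimates}, for large $j$,
\[
t_{j+1}\le\bigl(1+O(1/\tau_j)\bigr)(1-2\epsilon_j)\,t_j+O(\tau_j^{\delta/2-1})
\le(1-\epsilon_j)\,t_j+\tfrac12\epsilon_j .
\]
That is, $t_{j+1}-\frac12\le(1-\epsilon_j)(t_j-\frac12)$. Since $\sum\epsilon_j=\infty$, for large $j$ we have $t_j<1$, and also $w_j\in U_{R'}$. So $(w_j,w_j^{\delta/2}u_j)$ lies in the base of the graph $S(M',R')$. In other words, some point of $S(M',R')$ has the same $w$ and the same node components of $z$ as $p_j$. But $S(M',R')\subset S(M,R)$ by definition, and $S(M,R)$ is a graph. Hence that point is $p_j$, which proves the claim.

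Applying the claim repeatedly gives $z_j=O(w_j^{-\infty})$. By the bound on $P^{-1}$, also $y_j-h(x_j)=O(w_j^{-\infty})$, which is \eqref{eq:asymptotic}. This proves (ii) and completes the proof of Theorem~\ref{th:direction}.

\subsection*{End of the proof of Theorem~\ref{th:main} and Proposition~\ref{pr:precise}}
Let $\xi_1,\dots,\xi_r$, with $r=q/\nu$, represent the cosets of $\langle\lambda\rangle$ in the group of $q$-th roots of unity. Define
\[
S_k=\cS_{\xi_k}\cup F(\cS_{\xi_k})\cup\dots\cup F^{\nu-1}(\cS_{\xi_k}),\qquad k=1,\dots,r.
\]
We have $x\circ F^i=\lambda^ix+O(\|y\|+|x|^2)$. So, if $\varepsilon$ is small enough in Theorem~\ref{th:direction},
\[
F^i(\cS_{\xi_k})\subset V\cap\bigl\{x\ne0,\ |\arg(x/(\lambda^i\xi_k))|<\pi/q\bigr\}\qquad(0\le i<\nu).
\]
These $q$ open sets are pairwise disjoint. Hence the $S_k$ are pairwise disjoint locally closed submanifolds of $V$, and $S_k$ has $\nu$ connected components, each biholomorphic to $\cS_{\xi_k}$. We have $F(S_k)\subset S_k$ because $G(\cS_{\xi_k})\subset\cS_{\xi_k}$.

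An orbit of $F$ in $S_k$ is the union of $\nu$ orbits of $G$. Each of them is the image, under an iterate of $F$, of an orbit of $G$ in $\cS_{\xi_k}$. Since $F$ preserves asymptotic sequences, the orbit is asymptotic to $\G$. In particular, $S_k$ is a stable manifold of $F$.

Conversely, let $(x_j,y_j)$ be an orbit of $F$ asymptotic to $\G$. Then $x_{j+1}/x_j\to\lambda$, so the directions of the $\nu$ orbits of $G$ that compose it form a coset of $\langle\lambda\rangle$. One of them thus has direction $\xi_k$ for some $k$, and it enters $\cS_{\xi_k}$. From then on, the orbit of $F$ stays in $S_k$. \qed

\end{document}
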